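\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbf T}
\newcommand{\tor}{(\C^*)^2}
\newcommand{\rtor}{(\R^*)^2}
\newcommand{\am}{\mathcal A}
\newcommand{\dd}{\partial}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem*{thmquote}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the maximal area theorem for amoebas.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The amoeba of a curve in $\tor$ has area at most $\pi^2$ times the area of
the Newton polygon. Mikhalkin and Rullg{\aa}rd showed that, up to
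multiplication by a constant, the extremal curves are the possibly singular
Harnack curves, or equivalently the real curves that map at most 2-1 onto
their amoebas.

We give a short proof of their theorem, singular curves included. It rests on
one count of the intersections of the curve with rotated copies of its
conjugate. It needs neither Monge-Amp\`ere measures nor any earlier result
on Harnack curves.
\end{abstract}

\section{Introduction.}

Consider a Laurent polynomial $f(z_1,z_2)$ without multiple factors. Write
$\Delta$ for its Newton polygon and $A$ for the curve $\{f=0\}\subset\tor$.

\begin{defn}[Gelfand, Kapranov, Zelevinsky \cite{GKZ}]
The image $\am\subset\R^2$ of $A$ under the map
$\Log(z_1,z_2)=(\log|z_1|,\log|z_2|)$ is the {\em amoeba} of $A$.
\end{defn}

\begin{thmquote}[Passare, Rullg{\aa}rd \cite{PR}]
$\Area(\am)\le\pi^2\Area(\Delta)$.
\end{thmquote}

Call $A$ {\em real} if it is preserved by
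$\conj(z)=\bar z=(\bar z_1,\bar z_2)$, and in that case put
$\R A=A\cap\rtor$. Call $A$ {\em real up to multiplication by a constant} if
$bA$ is real for some $b\in\tor$. Passing from $A$ to $bA$ only translates the
amoeba, and whenever we speak of $\R A$ we suppose that this has been done.
A map is {\em at most 2-1} if none of its fibers has more than two points.

\begin{thm}[Mikhalkin, Rullg{\aa}rd \cite{MR}]\label{main}
If $\Area(\Delta)>0$, then each of the following conditions implies the
other two.
\begin{enumerate}
\item $\Area(\am)=\pi^2\Area(\Delta)$.
\item $A$ is real up to multiplication by a constant, and $\Log|_A$ is at
most 2-1.
\item $A$ is real up to multiplication by a constant, and $\R A$ is a possibly
singular Harnack curve for $\Delta$ (Definition \ref{harnack}).
\end{enumerate}
When they hold, $A\cap\Log^{-1}(\dd\am)$ is the set of non-singular points
of $\R A$.
\end{thm}

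In \cite{MR} the equivalence of 1 and 2 is derived from the Monge-Amp\`ere
measure of the Ronkin function, through two formulas for this measure taken
from \cite{PR}. Regular values, critical values and infinite fibers of
$\Log|_A$ are treated separately. The equivalence of 2 and 3 relies on a chain
of lemmas from the classification of Harnack curves in \cite{Mi1}, which use
convexity and the logarithmic Gauss map.

The proof below uses none of this. Its main step is Lemma \ref{twins}: on an
extremal curve, any two points with the same image in $\am$ are exchanged by a
symmetry $z\mapsto t\bar z$ of the whole curve. This follows from the open
mapping theorem, and it describes all fibers of $\Log|_A$ at once, critical
or not. The equivalence of 1 and 2 then takes a few lines. Condition 3 is read
off from an embedding of the quotient of the curve by conjugation into
$\Delta$, and the converse comes from Stokes' formula. Apart from textbook
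analysis and topology of surfaces, we quote only the standard facts of toric
geometry listed in Section \ref{toric}.

Several ingredients come from earlier work. Lemma \ref{count} is Mikhalkin's
proof of the area bound \cite{Mi2}, with the error term retained. Its equality
conditions were spelled out by Nisse \cite[Theorem 1.1]{Ni1}. The closest
precedent for Lemma \ref{twins} is \cite[Lemma 2.7]{Ni2}, where the same count
forces a Jacobian to vanish at pairs of points over a regular value. These
three papers concern higher dimensions, and for plane curves they quote
Theorem \ref{main}. The count of arcs in Lemma \ref{nodes} adapts the classical
proof of Lewy's theorem on injective harmonic maps \cite{Le}. The use of the
moment map comes from \cite{Mi1}, and the count of ovals by Euler
characteristic from \cite{MR}. Lemma \ref{stokes} is a special case of
Mikhalkin's computation of the quantum index \cite[Theorem 3]{Mi3}; see also
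\cite{MO,Pa} for the argument map of a Harnack curve. All the lemmas are proved
here in full.

\section{Harnack curves in toric surfaces.}\label{toric}

From now on $\Area(\Delta)>0$. Number the sides of $\Delta$ cyclically by
$k=1,\dots,n$, where $n\ge3$. Let $d_k$ be the lattice length of the $k$-th
side and $\nu_k$ its primitive inner normal. Let $g$ be the number of interior
lattice points of $\Delta$. Put $\T^2=\{t\in\tor: |t_1|=|t_2|=1\}$.

The toric surface $\C T_\Delta$ is obtained from $\tor$ by adding {\em axes}
$l_1,\dots,l_n$, one for each side. Conjugation and multiplication by constants
extend to $\C T_\Delta$ and preserve each axis. Let $\bar A$ be the closure of
$A$. We use the following facts (see \cite{Fu,GKZ,Kh}).

\begin{itemize}
\item[(T1)] The curve $\bar A$ avoids the points where two axes meet, and its
intersection number with $l_k$ is $d_k$. The orders of $z_1,z_2$ along $l_k$
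are the coordinates of $\nu_k$. After a monomial change of variables making
$\nu_k=(0,1)$, the complement of the other axes is $\C^*\times\C$, and $l_k$ is
given there by $z_2=0$.
\item[(T2)] The moment map $\mu:\C T_\Delta\to\Delta$ is continuous, its fibers
are the $\T^2$-orbits, and it sends $l_k$ onto the $k$-th side. On $\tor$ it is
$\Log$ followed by a homeomorphism of $\R^2$ onto the interior of $\Delta$.
\item[(T3)] The arithmetic genus of $\bar A$ is $g$. Thus, if $\bar A$ is
irreducible and has $\delta$ nodes, its normalization has genus at most
$g-\delta$, with equality if there are no other singular points.
\end{itemize}

We also need the toric B\'ezout theorem, in its form for generic translates.

\begin{thmquote}[Bernstein \cite{Be}]
Let $A',A''\subset\tor$ be reduced curves with Newton polygons
$\Delta',\Delta''$, possibly segments. For $t$ outside a proper algebraic
subset of $\tor$, the curves $A'$ and $tA''$ have exactly
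$$\Area(\Delta'+\Delta'')-\Area(\Delta')-\Area(\Delta'')$$
common points, and both curves are non-singular at these points.
\end{thmquote}

This mixed area equals $2\Area(\Delta)$ if $\Delta'=\Delta''=\Delta$. It is
positive unless $\Delta'$ and $\Delta''$ are parallel segments. A proper
algebraic subset meets $\T^2$ in a null set, so the conclusion holds for almost
all $t\in\T^2$.

For real $A$, let $\R\bar A$ be the set of real points of $\bar A$.

\begin{defn}[cf. \cite{Mi1,MR}]\label{harnack}
$\R A$ is a {\em possibly singular Harnack curve} for $\Delta$ if the following
hold.
\begin{itemize}
\item Each real singular point of $\bar A$ lies in $\rtor$ and is an isolated
real node, that is, a transverse crossing of two smooth conjugate branches.
\item $\R\bar A$ has $g+1$ connected components, isolated points included.
\item Some component $C$ is a union of consecutive arcs
$\alpha_1,\dots,\alpha_n$ such that $\alpha_k$ meets $l_k$ in $d_k$ points,
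counted with multiplicity, and meets no other axis.
\end{itemize}
\end{defn}

By (T1), all points of $\bar A$ on the axes then lie on $C$. Replacing the
isolated nodes by small ovals changes neither $C$ nor the number of components,
so this definition combines Definitions 2 and 3 of \cite{MR}.

\begin{rmk}
We have made explicit two conventions that Theorem \ref{main} requires.

First, $f$ has no multiple factors. A multiple factor increases
$\Area(\Delta)$ without changing the set $A$, so it rules out condition 1 and
is invisible to condition 2.

Second, intersections with the axes are counted with multiplicity. The parabola
$z_2=(1-z_1)^2$ satisfies conditions 1 and 2 and is tangent to an axis. For
curves transverse to the axes the $d_k$ points are distinct.
\end{rmk}

\section{Points with the same image in $\am$.}

Let $X$ be the normalization of $\bar A$, a compact Riemann surface that may be
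disconnected. Call its points over the axes {\em punctures}, and let $X^\circ$
be their complement. Write $z:X^\circ\to A$ for the natural map, and put
$\log z_j=x_j+i\theta_j$. Then $x=(x_1,x_2):X^\circ\to\R^2$ is a proper map
with image $\am$.

The holomorphic 2-form $d\log z_1\wedge d\log z_2$ vanishes on a curve. Taking
its real part, we may define
$$\omega=dx_1\wedge dx_2=d\theta_1\wedge d\theta_2,
\qquad M=\int_{X^\circ}|\omega|.$$
The sign of $\omega$ will always refer to the complex orientation. Consider
the map
$$\Phi:X^\circ\times X^\circ\to\tor,\qquad \Phi(p,q)=z(p)/\overline{z(q)},$$
where division is coordinatewise. We have $\Phi(p,q)\in\T^2$ if and only if
$x(p)=x(q)$. Call $p$ and $q$ {\em twins} if $x(p)=x(q)$ and $p\ne q$. For
$t\in\T^2$, let $e(t)$ be the number of ordered pairs of twins with
$\Phi(p,q)=t$. Let $dt$ be the Haar measure on $\T^2$ of total mass $4\pi^2$.

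\begin{lem}[cf. \cite{Mi2}]\label{count}
Each regular fiber of $x$ has as many points with $\omega>0$ as with
$\omega<0$. Moreover,
\begin{equation}\label{chain}
2\Area(\am)\le M=2\pi^2\Area(\Delta)-\frac14\int_{\T^2}e(t)\,dt,
\end{equation}
and equality holds on the left if and only if almost every point of $\am$ has
exactly two preimages under $x$.
\end{lem}

\begin{proof}
Apply Bernstein's theorem to $A$ and $\conj(A)$. For almost all $t\in\T^2$ the
fiber $\Phi^{-1}(t)$ has $2\Area(\Delta)$ points, and $2\Area(\Delta)-e(t)$ of
them lie on the diagonal. The map
$p\mapsto\Phi(p,p)=(e^{2i\theta_1},e^{2i\theta_2})$ pulls $dt$ back to
$4|\omega|$. Hence $4M=\int_{\T^2}(2\Area(\Delta)-e(t))\,dt$, which is the
identity in \eqref{chain}.

We also have $M=\int_{\R^2}\#x^{-1}(y)\,dy$. Since $M$ is finite, the proper
map $x$ is not onto, so its degree is zero. This is the first assertion. By
Sard's theorem, almost every point of $\am$ therefore has at least two
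preimages, and the rest follows.
\end{proof}

As in \cite{Mi2}, call $A$ {\em multiHarnack} if $M=2\pi^2\Area(\Delta)$, that
is, if $e=0$ almost everywhere.

\begin{lem}\label{twins}
Let $A$ be multiHarnack. Then $A$ is irreducible. If $p,q$ are twins and
$t=\Phi(p,q)$, then the involution $\rho(z)=t\bar z$ preserves $A$, and its
lift to $X^\circ$ takes $q$ to $p$.
\end{lem}

\begin{proof}
Suppose that $A=A'\cup A''$, where the curves $A',A''$ have no common
component. Their Newton polygons add up to $\Delta$, so they are not parallel
segments. Then $A'$ meets $t\conj(A'')$ for almost all $t\in\T^2$. This gives
$e\ge1$ almost everywhere, a contradiction.

Now let $p,q$ be twins and $t=\Phi(p,q)$. Give the second factor of
$X^\circ\times X^\circ$ the conjugate complex structure. Then $\Phi$ is a
holomorphic map between complex manifolds of equal dimension. By the open
mapping theorem \cite[Chapter 5]{GH}, if a point is isolated in its fiber under
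such a map, then each of its neighborhoods is mapped onto a neighborhood of its
image. If $(p,q)$ were isolated in $\Phi^{-1}(t)$, we could take a neighborhood
disjoint from the diagonal and conclude that $e\ge1$ near $t$ in $\T^2$. This
is impossible.

So there are distinct pairs $(p_i,q_i)\to(p,q)$ with $z(p_i)=\rho(z(q_i))$.
Since $z$ has finite fibers, each point of $A$ occurs as $z(p_i)$ only finitely
often. The irreducible curves $A$ and $\rho(A)$ thus have infinitely many
common points, and they coincide. For large $i$ the point $z(p_i)$ is
non-singular, so the lift of $\rho$ takes $q_i$ to $p_i$. By continuity it
takes $q$ to $p$.
\end{proof}

Let $G=\{t\in\T^2:tA=A\}$. This group does not change when $A$ is multiplied by
a constant. It acts holomorphically on $X$ and preserves $x$, so it preserves
the sign of $\omega$. When $A$ is real, write $\sigma$ for the lift of $\conj$
to $X$ and $\R X$ for the fixed set of $\sigma$.

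\begin{cor}\label{fibers}
A multiHarnack curve $A$ is real up to multiplication by a constant. If it is
real and $G$ is trivial, then
\begin{equation}\label{star}
x(p)=x(q)\iff q\in\{p,\sigma p\}\qquad\text{for all }p,q\in X^\circ,
\end{equation}
and in particular $\Log|_A$ is at most 2-1.
\end{cor}

\begin{proof}
Since $M>0$, some regular fiber of $x$ is non-empty, and it contains twins by
Lemma \ref{count}. So $A=t\conj(A)$ for some $t\in\T^2$. If $b^2=t^{-1}$, then
$\conj(bA)=b^{-1}t^{-1}A=bA$.

If $A$ is real, then any twins $p,q$ give $A=t\conj(A)=tA$ with $t=\Phi(p,q)$.
For trivial $G$ this forces $t=1$, and Lemma \ref{twins} gives $p=\sigma q$.
The reverse implication in \eqref{star} is clear.
\end{proof}

\section{Proof of Theorem \ref{main}: equivalence of conditions 1 and 2.}
\label{onetwo}

\subsection{Implication $1\implies2$.}
Condition 1 and \eqref{chain} show that $A$ is multiHarnack and that almost
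every point of $\am$ has two preimages. Choose a regular fiber with two points.
The signs of $\omega$ at these points are opposite, so each $t\in G$ fixes
both. But $tz=z$ implies $t=1$. Thus $G$ is trivial, and Corollary \ref{fibers}
gives condition 2.

\subsection{Implication $2\implies1$.}
We may take $A$ real. Only finitely many pairs of twins have $z(p)=z(q)$. For
any other pair, $\{z(p),z(q)\}$ is a whole fiber of $\Log|_A$ and is therefore
preserved by $\conj$. Its points are either conjugate or both real, and in both
cases $\Phi(p,q)\in\{\pm1\}^2$. Hence $e$ vanishes outside a finite set, and
$M=2\pi^2\Area(\Delta)$.

Away from the images of the singular points, the fibers of $x$ have at most two
points. So $M\le2\Area(\am)$, and \eqref{chain} gives condition 1.

\section{Proof of Theorem \ref{main}: equivalence of conditions 2 and 3.}

Throughout this section we may assume that $A$ is real. The quotient
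$S=X/\sigma$ is a compact surface with boundary $\R X$, and $\chi(X)=2\chi(S)$.

\subsection{Implication $2\implies3$.}
By Section \ref{onetwo}, $A$ is multiHarnack and $G$ is trivial. So $X$ is
connected and \eqref{star} holds.

We find the singularities of $\bar A$ from one elementary fact. If a
holomorphic function $\varphi$ has a zero of order $m$ at $p$, then
$\varphi=s^m$ in some local coordinate $s$. Near $p$ the set
$\operatorname{Re}\varphi=0$ therefore consists of $2m$ arcs that issue from
$p$ and are otherwise disjoint.

\begin{lem}\label{nodes}
Every singular point of $A$ is an isolated real node. The curve $\bar A$ is
non-singular on the axes. The punctures are real and have distinct images
under $\mu$.
\end{lem}

\begin{proof}
Fix $p\in X^\circ$. For $u\in\R^2\setminus\{0\}$ consider the germ
$$\varphi_u=u_1\log\frac{z_1}{z_1(p)}+u_2\log\frac{z_2}{z_2(p)},
\qquad\varphi_u(p)=0.$$
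It is not identically zero, since $X^\circ$ is connected and $\am$ does not lie
in a line. Let $m$ be its order at $p$. The map $x$ sends the $2m$ arcs of
$\operatorname{Re}\varphi_u=0$ into one line through $x(p)$. Its fibers are
finite, so each arc covers a short segment on at least one side of $x(p)$.
By \eqref{star}, each side is covered by at most two arcs, and so $m\le2$. If
$p\ne\sigma p$, then $x$ is injective near $p$, and the same count gives $m=1$.

Let $a\in\C^2$ be the derivative of $(\log z_1,\log z_2)$ at $p$ in a local
coordinate $s$. If $p\ne\sigma p$, we have shown that $u_1a_1+u_2a_2\ne0$ for
all real $u\ne0$. Equivalently, $a$ and $\bar a$ are linearly independent over
$\C$. If $p=\sigma p$, choose $s$ centered at $p$ so that $\sigma$ acts by
$s\mapsto\bar s$. The two logarithms in $\varphi_u$ then have real Taylor
coefficients. If $a$ were zero, a suitable real $u\ne0$ would also cancel the
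coefficient of $s^2$, giving $m\ge3$. So $a\ne0$ in this case too.

Thus $z$ is an immersion, and a singular point of $A$ must have more than one
preimage. By \eqref{star} its preimages are two points $p\ne\sigma p$. The two
branches are conjugate, and their tangent vectors $a,\bar a$ in logarithmic
coordinates are independent. This is an isolated real node.

Now fix an axis, take the coordinates of (T1), and fix $r>0$. Let $p$ be a
puncture on this axis with $|z_1(p)|=r$, and let $m_p$ be the order of
$\log(z_1/z_1(p))$ at $p$. The set $|z_1|=r$ has $2m_p$ arcs issuing from $p$.
Along each of them $x_2\to-\infty$ as we approach $p$, so each covers a
half-line $\{x_1=\log r,\ x_2<c\}$. By \eqref{star} we get $\sum 2m_p\le2$,
the sum being over all such punctures.

Hence there is at most one such puncture, and $z_1$ is a local coordinate at
it. So $\bar A$ is non-singular there. Uniqueness also gives $p=\sigma p$ and,
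by (T2), the assertion about $\mu$.
\end{proof}

By \eqref{star}, (T2) and Lemma \ref{nodes}, the moment map induces a
continuous injection of the compact surface $S$ into $\Delta$. We identify $S$
with its image. It meets $\dd\Delta$ exactly at the punctures.

Let $b$ be the number of circles in $\dd S=\R X$. The connected set
$S\setminus\dd S$ is open in the plane by invariance of domain, and it is
closed in the complement of these circles. So it is a component of that
complement, and its frontier is $\dd S$. By the Jordan-Schoenflies theorem, $S$
is the closed disk bounded by one of the circles, say $C$, with $b-1$ open
disks removed from its interior.

In particular $\chi(X)=2(2-b)$, so $X$ has genus $b-1$. If $A$ has $\delta$
nodes, then (T3) and Lemma \ref{nodes} give $b-1=g-\delta$. Hence $\R\bar A$
has $b+\delta=g+1$ components.

The open disk bounded by $C$ lies in the interior of $\Delta$, so all punctures
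lie on $C$. An arc of $C$ between two consecutive punctures cuts $\Delta$ in
two, and the rest of $C$, being connected, stays on one side. These two
punctures are therefore consecutive on $\dd\Delta$ as well. So $C$, suitably
oriented, passes through all the punctures on $l_1$, then all those on $l_2$,
and so on. By (T1) the multiplicities on $l_k$ add up to $d_k$. This proves
condition 3.

Finally, the frontier of $S$ is $\R X$, so (T2) gives
$\dd\am=x(\R X\cap X^\circ)$. By \eqref{star},
$$A\cap\Log^{-1}(\dd\am)=z(\R X\cap X^\circ),$$
which is $\R A$ with its nodes removed. This is the last assertion of
Theorem \ref{main}.

\subsection{Implication $3\implies2$.}
By Corollary \ref{fibers}, it is enough to show that $A$ is multiHarnack and
that $G$ is trivial.

Since $\tor$ contains no compact curve, each irreducible component of $\bar A$
meets an axis, and hence meets $C$. But $C$ is a connected set of non-singular
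points. So $\bar A$ is irreducible.

If $A$ has $\delta$ isolated real nodes, then $\R X$ consists of
$b=g+1-\delta$ circles. By (T3) the genus of $X$ is at most $b-1$, that is,
$\chi(S)\ge2-b$. It follows that $S$ is a sphere with $b$ holes. In particular
$S$ is orientable, so the orientation double cover $X\setminus\R X$ of its
interior is trivial. Thus $X$ is the union of two copies $X^+$ and
$X^-=\sigma X^+$ of $S$, which meet along $\R X$.

\begin{lem}[cf. \cite{Mi3}]\label{stokes}
$\left|\int_{X^+\cap X^\circ}\omega\right|=\pi^2\Area(\Delta)$.
\end{lem}

\begin{proof}
All punctures lie on the boundary circle $C$ of $X^+$. The first homology of
$X^+\cap X^\circ$ is therefore generated by the other boundary circles, and
the arguments of $z_1,z_2$ are constant on each of them. So
$\theta=(\theta_1,\theta_2)$ has a single-valued branch
$X^+\cap X^\circ\to\R^2$. It is locally constant on $\R X\cap X^\circ$.

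At each puncture take a local coordinate $s$ centered there, in which $X^+$ is
given by $\operatorname{Im}s\ge0$, and remove the half-disk $|s|<\varepsilon$.
Call the remaining surface $Y_\varepsilon$. By Stokes' formula,
$$\int_{Y_\varepsilon}\omega=\int_{\dd Y_\varepsilon}\theta_1\,d\theta_2,$$
and only the small semicircles contribute to the right side.

If $\bar A$ meets $l_k$ with multiplicity $m$ at a puncture, then by (T1)
$$\theta=m\nu_k\arg s+(\text{a function smooth at }s=0).$$
On the semicircle $\arg s$ runs from $\pi$ to $0$. As $\varepsilon\to0$, the
path traced by $\theta$, parametrized by $\arg s$, converges in $C^1$ to a
segment with displacement $-\pi m\nu_k$.

Between the semicircles $\theta$ is constant, so these segments form a closed
polygon. By the third condition of Definition \ref{harnack}, its sides are
$-\pi d_1\nu_1,\dots,-\pi d_n\nu_n$, in this cyclic order or the reverse. The
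vectors $d_k\nu_k$ are the sides of $\Delta$ turned through a right angle. In
either order, then, the polygon is congruent to the boundary of $\pi\Delta$,
and the integral of $\theta_1\,d\theta_2$ along it is $\pm\pi^2\Area(\Delta)$.
Since $|\omega|$ is integrable by Lemma \ref{count}, letting $\varepsilon\to0$
proves the lemma.
\end{proof}

As $\sigma^*\omega=\omega$, Lemmas \ref{count} and \ref{stokes} give
$$2\pi^2\Area(\Delta)\ge M=2\int_{X^+\cap X^\circ}|\omega|
\ge2\left|\int_{X^+\cap X^\circ}\omega\right|=2\pi^2\Area(\Delta).$$
So $A$ is multiHarnack, and $\omega$ does not change sign on $X^+$. Since
$\sigma$ reverses orientation, $\omega$ has the opposite sign on $X^-$. The
zero set of $\omega$ is nowhere dense, because $\omega$ is real analytic and
not identically zero. The two halves of $X$ are therefore the closures of the
sets $\{\omega>0\}$ and $\{\omega<0\}$.

Now let $t\in G$. It preserves the sign of $\omega$, hence both halves, hence
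$\R X$. It also preserves each axis. Since $n\ge3$, exactly one component of
$\R X\cap X^\circ$ is an arc with one end on $l_1$ and the other on $l_2$, and
$t$ must map this arc to itself. The image of the arc lies in a single quadrant
of $\rtor$, so both coordinates of $t$ are positive real numbers. As
$t\in\T^2$, we get $t=1$. Corollary \ref{fibers} now gives condition 2, and
Theorem \ref{main} is proved. \qed

\end{document}
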